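\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\CP}{{\mathbf{CP}}}
\newcommand{\cat}{{\rm cat}}
\newcommand{\Cat}{{\rm Cat}}
\newcommand{\scat}{{\rm scat}}
\newcommand{\id}{{\rm id}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Int}{{\rm Int}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{$\Box$\par\medskip}

\title{Lusternik -- Schnirelman Theory and Dynamics:\\ Failure of the Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Farber's invariants $\cat(M,\xi)\le\Cat(M,\xi)$ give lower bounds, under suitable non-recurrence assumptions, for the number of equilibrium states of a flow with a Lyapunov 1-form in the class $\xi$. We prove that these bounds have no converse, even an approximate one. For every finitely presented group $\pi$, every nonzero homomorphism $\xi:\pi\to\R$ and every $k$, we construct a closed manifold $M$ with fundamental group $\pi$ and $\Cat(M,\xi)\le 9$ on which every such flow with at most $k$ equilibrium states has a homoclinic cycle. The cycles are forced by Whitehead products which can be moved to infinity only if their factors travel at different speeds. We detect them by a homotopy invariant $\scat(X,\xi)$, estimated from below through the divisibility of higher Hopf invariants.
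\end{abstract}

\section{Introduction}

Every lower bound for the number of critical points raises the question of how close it is to the truth. In the classical theories it is often very close. The Novikov inequalities are exact for manifolds of dimension at least six with infinite cyclic fundamental group \cite{F0}. The Lusternik -- Schnirelman inequality is exact in a range of dimensions and connectivities \cite{Si}. For 2-connected manifolds it is exact up to a small additive constant after multiplication by a disc \cite{Co}.

The Lusternik -- Schnirelman theory of closed 1-forms was created by Farber \cite{F1}, \cite{F2}. He proved that a gradient-like flow of a closed 1-form in the class $\xi\in H^1(M;\R)$ has either a homoclinic cycle or at least $\cat(M,\xi)$ zeros. Under stronger dynamical assumptions he replaced $\cat(M,\xi)$ by a larger invariant $\Cat(M,\xi)$. The theory was developed in \cite{FK}, \cite{La}, \cite{FS1}, \cite{FS2} and is surveyed in \cite{FS3}. Sch\"utz \cite{Sch} introduced and estimated the number which it seeks to determine: the least number $F(M,\xi)$ of zeros of a closed 1-form in the class $\xi$ having a gradient-like field without homoclinic cycles. To my knowledge it has remained unknown whether $F(M,\xi)$ can be bounded from above in terms of any of these categories.

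The purpose of this paper is to show that it cannot. Our main result, Theorem \ref{main}, says the following.

\medskip
{\it Let $\pi$ be a finitely presented group, $\xi:\pi\to\R$ a nonzero homomorphism and $k$ a positive integer. There is a closed smooth manifold $M$ with $\pi_1(M)=\pi$ and $\Cat(M,\xi)\le 9$ such that every flow on $M$ with a Lyapunov 1-form in the class $\xi$ and at most $k$ zeros has a homoclinic cycle.}
\medskip

Thus the converse fails for every pair $(\pi,\xi)$ with $\xi\ne0$. This includes $\pi=\Z$, where the Novikov inequalities are exact. The obstruction is homotopy invariant, so neither a change of smooth structure nor multiplication by a disc removes it.

The reason for the failure is as follows. Farber's invariants ignore a subset if it can be deformed to infinity with respect to $\xi$. A flow does more, since its trajectories can be parametrized by the integral of the Lyapunov form: it moves all points {\it at the same speed}. For homotopy classes this makes a difference. Let $\tau$ be the translation of an infinite cyclic covering, let $p\ge2$ be an integer, and suppose that two homotopy classes satisfy $\tau x=p^2x$ and $y=p\,\tau y$. Then
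\begin{equation}\label{two}
[x,y]=[\tau^jx,\tau^{2j}y]\quad\mbox{for all }j\in\Z,\qquad\mbox{while}\qquad \tau[x,y]=p\,[x,y].
\end{equation}
The first relation moves the Whitehead product to both ends of the covering, stretching it more and more. The second prevents it, when it has infinite order, from going to $+\infty$ without being stretched.

In \S\ref{def} we define an invariant $\scat(X,\xi)$ which records the condition of equal speeds, and in \S\ref{lower} we estimate it from below. In \S\ref{moving} we iterate (\ref{two}) to obtain polyhedra with $\Cat\le3$ and arbitrarily large $\scat$. In \S\ref{manifolds} we replace them by closed manifolds. The dynamical conclusions are drawn in \S\ref{final}.

Several tools are borrowed. The cover built from a flow in \S\ref{final} is a version of Farber's \cite{F1}, and the cup-product and integrality arguments of \S\ref{lower} are modelled on \cite{F2}. Higher Hopf invariants defined by cochains are classical; see \cite{SW}. The use of Hopf invariants in Lusternik -- Schnirelman theory goes back to Berstein and Hilton \cite{BH}. The collapse map of \S\ref{manifolds} is of the kind used in Atiyah duality \cite{At}.

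\section{A review of papers \cite{F1} and \cite{F2}}\label{review}

\subsection{Closed 1-forms and the invariant $\Cat(X,\xi)$}

Let $X$ be a connected finite CW-complex and $\xi\in H^1(X;\R)$. A continuous closed 1-form $\omega$ in the class $\xi$ amounts to a {\it height function} $f:\tilde X\to\R$ on the universal cover, given up to a constant and satisfying $f(gx)=f(x)+\xi(g)$ for $g\in\pi_1(X)$. The integral of $\omega$ along a path is the increment of $f$ along a lift. For two forms in the same class these integrals differ by an amount bounded independently of the path.

Given a homotopy $h_t:Z\to X$, we write
$$\Delta_h(z,t)=\int_{h_0(z)}^{h_t(z)}\omega$$
for the integral along the track of $z$, and call it the {\it displacement}.

\begin{definition}
A rotation of a map $g:Z\to X$ is a homotopy $h_t:Z\to X$, $t\in\R$, such that $h_0=g$ and $\Delta_h(z,t)\to\pm\infty$ as $t\to\pm\infty$, uniformly in $z$. A map is movable if it has a rotation. A subset is movable if its inclusion is.
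\end{definition}

\begin{definition}[\cite{F2}]
The number $\Cat(X,\xi)$ is the least $k$ for which $X$ has an open cover $F,F_1,\dots,F_k$ with $F$ movable and $F_1,\dots,F_k$ null-homotopic in $X$.
\end{definition}

For $\xi=0$ this is the classical category $\cat(X)$, normalized so that a point has category 1. In the definition of $\cat(X,\xi)$ given in \cite{F1}, one asks for a cover for each $N$, and $F$ need only be displaced by $-N$ or less. There is also an intermediate invariant $\cat^1$, see \cite{FS2}, and
\begin{equation}\label{chain}
\cat(X,\pm\xi)\le\cat^1(X,\pm\xi)\le\Cat(X,\xi).
\end{equation}

\subsection{Flows}

Let $v$ be a smooth vector field with finitely many zeros. We call a smooth closed 1-form $\omega$ a {\it Lyapunov 1-form} for $v$ if $\omega(v)>0$ away from the zeros of $v$. In \cite{F2} the field is also required to be a gradient of $\omega$ near its zeros; our results do not need this. A {\it homoclinic cycle} is a cyclic sequence of one or more nonconstant trajectories, each running from a zero to the zero at which the next one begins.

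The main theorem of \cite{F1} is the inequality $F(M,\xi)\ge\cat(M,\xi)$. The main theorem of \cite{F2} gives at least $\Cat(M,\xi)$ zeros, provided that the zeros are isolated in the chain recurrent set and certain invariant sets are Euclidean neighbourhood retracts. Every point of a homoclinic cycle is chain recurrent, so these flows have no homoclinic cycles either.

The cohomological estimates of \cite{F2} rest on a theorem about infinite cyclic coverings. If an integral homology class can be moved to both ends, then its complex image lies in the sum of the generalized eigenspaces of the translation whose eigenvalues are Dirichlet units. We shall see that the corresponding statement for homotopy classes is false.

\section{Definition and homotopy invariance of $\scat(X,\xi)$}\label{def}

\begin{definition}\label{scat}
The synchronous category $\scat(X,\xi)$ is the least $k$ with the following property. There is a constant $C$ such that for every $N>0$ there is an open cover $X=F\cup F_1\cup\dots\cup F_k$ in which
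\begin{enumerate}
\item[(a)] the sets $F_1,\dots,F_k$ are null-homotopic in $X$;
\item[(b)] the inclusion of $F$ has a homotopy $h_s:F\to X$, $s\in[0,N]$, with $|\Delta_h(x,s)-s|\le C$ for all $x$ and $s$.
\end{enumerate}
\end{definition}

A change of $\omega$ within its class changes only $C$. Multiplying $\xi$ by a positive number only rescales the parameter $s$. Clearly
$$\cat(X,-\xi)\le\scat(X,\xi)\le\cat(X).$$
The sign appears because we move in the direction of increasing height.

\begin{lemma}\label{dom}
Let $\phi:X_1\to X_2$ and $\psi:X_2\to X_1$ satisfy $\psi\phi\simeq\id$. Then $\scat(X_1,\xi)\le\scat(X_2,\psi^*\xi)$. In particular, $\scat$ is a homotopy invariant of the pair $(X,\xi)$.
\end{lemma}

\begin{proof}
Use a form $\omega$ on $X_1$ and the form $\psi^*\omega$ on $X_2$. Pull back by $\phi$ a cover of $X_2$ as in Definition \ref{scat}. The inclusion of $\phi^{-1}(F_j)$ is homotopic to a map factoring through $F_j\to X_2$, so it is null-homotopic. On $\phi^{-1}(F)$ perform a fixed homotopy $\id\simeq\psi\phi$ for $s\in[0,1]$ and continue by $\psi h_{s-1}\phi$. This increases $C$ by an amount independent of $N$.
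\end{proof}

\section{A lower bound for $\scat(X,\xi)$ and Hopf invariants}\label{lower}

\subsection{Hopf invariants}

We use Alexander -- Spanier cochains; see \cite{Sp}, Chapter 6. For $R=\Z$ or $\Q$, an element of $A^n(Z;R)$ is a function $Z^{n+1}\to R$, taken modulo functions vanishing near the diagonal. These groups form a differential graded algebra, natural in $Z$. Its cohomology is homotopy invariant and is the usual one for CW-complexes. Restriction of cochains to a subspace is surjective. The support of a product lies in the intersection of the supports, and a cochain with empty support is zero. We regard $A^*(Z;\Z)$ as a subalgebra of $A^*(Z;\Q)$ and call its elements {\it integral}.

Let $a=(a_1,\dots,a_r)$ be cocycles in $A^3(Z;R)$ with pairwise disjoint supports. Define a complex by
$$C^n(Z;a)=\bigoplus_{j=1}^rA^{n+2j-2}(Z;R),\qquad (Dc)_1=\delta c_1,\qquad (Dc)_j=\delta c_j+a_jc_{j-1}\quad(j\ge2).$$
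We have $D^2=0$, because the $a_j$ have odd degree and $a_ja_{j-1}=0$. Denote the cohomology by $H^*(Z;a)$. Right multiplication makes it a module over $H^*(Z;R)$. The cocycle $(a_1,0,\dots,0)$ defines a class
$$\beta(a)\in H^3(Z;a).$$

The conditions $c_1=\dots=c_j=0$ give a finite filtration by subcomplexes whose quotients are shifted copies of $A^*(Z;R)$. By the five lemma, restriction from $Z\times[0,1]$ to either end is an isomorphism for this cohomology. Hence a homotopy between $\psi_0,\psi_1:Z'\to Z$ gives an isomorphism
\begin{equation}\label{htpy}
H^*(Z';\psi_0^*a)\cong H^*(Z';\psi_1^*a),\qquad\beta(\psi_0^*a)\mapsto\beta(\psi_1^*a).
\end{equation}

Now let $\alpha:S^{2r+1}\to Z$. The sphere has no cohomology in degrees $2,\dots,2r$. Therefore the inclusion of the last summand gives an isomorphism
\begin{equation}\label{top}
R=H^{2r+1}(S^{2r+1};R)\cong H^3(S^{2r+1};\alpha^*a).
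\end{equation}
The {\it Hopf invariant} $H(\alpha;a)\in R$ is the number corresponding to $\beta(\alpha^*a)$. To compute it, put $b_0=1$ and successively choose cochains $b_j$ of degree $2j$ on the sphere with
\begin{equation}\label{prim}
\delta b_j=-a_jb_{j-1},\qquad 1\le j<r.
\end{equation}
Here and below we omit pull-backs from the notation. Adding $D(b_1,\dots,b_{r-1},0)$ to $(a_1,0,\dots,0)$, we find
$$H(\alpha;a)=\langle a_rb_{r-1},[S^{2r+1}]\rangle .$$

\begin{lemma}\label{hopf}
Let $a'=(a_1,\dots,a_l)$ and $a''=(a_{l+1},\dots,a_r)$. Let $\alpha':S^{2l+1}\to Z$ and $\alpha'':S^{2(r-l)+1}\to Z$ be based maps such that $\alpha'$ avoids the supports of $a''$ and $\alpha''$ avoids the supports of $a'$. Then their Whitehead product satisfies
$$H([\alpha',\alpha''];a)=\pm H(\alpha';a')\,H(\alpha'';a'').$$
\end{lemma}

\begin{proof}
On the first sphere choose $b_1,\dots,b_{l-1}$ as in (\ref{prim}). On the second put $e_l=1$ and choose $e_j$ with $\delta e_j=-a_je_{j-1}$ for $l<j<r$. All the $a_j$ vanish near the base points, and cochains vanishing near the base point compute reduced cohomology. So we may take the chosen cochains of positive degree to vanish near the base points, and extend them by zero to the wedge.

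The cocycles $u'=a_lb_{l-1}$ and $u''=a_re_{r-1}$ have disjoint supports. Their values on the respective spheres are $H(\alpha';a')$ and $H(\alpha'';a'')$.

Pull everything back to $S^{2r+1}$ by the Whitehead map. Choose $b_l$ with $\delta b_l=-u'$, and put $b_j=e_jb_l$ for $l<j<r$. Since $e_ju'=0$ for these $j$, the equations (\ref{prim}) hold. The required Hopf invariant is therefore the value of $a_rb_{r-1}=u''b_l$. This is the usual cochain formula for the functional cup product. Up to sign it is the value of $[u'']\cup[u']$ on the mapping cone, which is the product of the two spheres.
\end{proof}

\subsection{Divisibility property}

Fix an integer $p\ge2$. Let $K$ be a connected finite CW-complex with a class $\xi$ and a height function $f:\tilde K\to\R$. Put
$$K(s,C)=\{x\in\tilde K;\ |f(x)-s|\le C\}.$$

\begin{defin}
\end{defin}
\begin{definition}
A rational cocycle $u$ on $\tilde K$ has weight $w\in\Z$ if for every $C$ there is an integer $c\ne0$ such that $c\,p^{-ws}u$ is integral on $K(s,C)$ for all $s\in\Z$.

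A sequence $a=(a_1,\dots,a_r)$ of rational 3-cocycles on $\tilde K$ with disjoint supports is admissible if they have weights $w_1,\dots,w_r$ with
\begin{equation}\label{sums}
w_1+\dots+w_j\ge1\quad\mbox{for }j=1,\dots,r.
\end{equation}
\end{definition}

Let $a$ be admissible. Given $C$, choose one $c$ serving all the $a_j$, and let $a^{(s)}$ be the sequence of integral cocycles $c\,p^{-w_js}a_j$ on $K(s,C)$. In the next lemma the coefficients are $\Z$.

\begin{lemma}\label{div}
Let $N$ be a positive integer, and let $\psi_s:Z\to\tilde K$, $s\in[0,N]$, be a homotopy with $|f\psi_s-s|\le C-1$. Then $\beta(\psi_0^*a^{(0)})$ is divisible by $p^N$ in $H^3(Z;\psi_0^*a^{(0)})$.
\end{lemma}

\begin{proof}
We show by downward induction on the integer $s$ that $\beta(\psi_s^*a^{(s)})$ is divisible by $p^{N-s}$. For $s=N$ there is nothing to prove.

The image of $\psi_{s+1}$ lies in $K(s,C)\cap K(s+1,C)$, where $a_j^{(s)}=p^{w_j}a_j^{(s+1)}$. Multiplying the $j$-th component by $p^{w_1+\dots+w_j}$ therefore defines a chain map
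$$C^*(Z;\psi_{s+1}^*a^{(s+1)})\to C^*(Z;\psi_{s+1}^*a^{(s)})$$
which takes $\beta$ to $\beta$. By (\ref{sums}) it is $p$ times a chain map. The induction hypothesis now shows that $\beta(\psi_{s+1}^*a^{(s)})$ is divisible by $p^{N-s}$. The homotopy from $\psi_s$ to $\psi_{s+1}$ stays in $K(s,C)$, so (\ref{htpy}) completes the step.
\end{proof}

\subsection{A lower bound for $\scat(X,\xi)$}

\begin{theorem}\label{bound}
Let $a$ be an admissible sequence on $\tilde K$. Let $\alpha:S^{2r+1}\to K$ have a lift $\tilde\alpha$ with $H(\tilde\alpha;a)\ne0$. Suppose that $X$ is a connected finite CW-complex with maps
$$S^{2r+1}\times\CP^k\stackrel{i}{\longrightarrow}X\stackrel{(\phi,\eta)}{\longrightarrow}K\times\CP^k$$
whose composition is homotopic to $\alpha\times\id$. Then $\scat(X,\phi^*\xi)>k$.
\end{theorem}

\begin{proof}
Write $S=S^{2r+1}$ and $Z=S\times\CP^k$. Let $\pr:Z\to S$ be the projection, and let $u\in H^2(Z;\Z)$ come from a generator of $H^2(\CP^k;\Z)$.

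Assume that $\scat(X,\phi^*\xi)\le k$. For an integer $N>0$ take a cover as in Definition \ref{scat}, and put $Z_0=i^{-1}(F)$ and $Z_j=i^{-1}(F_j)$. On $Z_0$ perform a fixed homotopy $\alpha\,\pr\simeq\phi i$ for $s\in[0,1]$ and continue by $\phi h_{s-1}i$. Lifting to $\tilde K$, we obtain a homotopy as in Lemma \ref{div} with $\psi_0=\tilde\alpha\,\pr$. The constant $C$, and hence $a^{(0)}$, can be chosen independently of $N$.

Let $b$ be the cocycle defining $\beta$ in the integral complex $C^*(Z;\pr^*\tilde\alpha^*a^{(0)})$. By Lemma \ref{div} and the surjectivity of restriction, there are cochains $b'$ and $e$ in this complex such that $b-p^Nb'-De$ vanishes on $Z_0$.

The class $u$ comes from $X$, so it vanishes on $Z_j$ for $j\ge1$. Represent it by an integral cocycle $u_j$ vanishing on $Z_j$. Since the open sets $Z_0,\dots,Z_k$ cover $Z$,
$$b\,u_1\cdots u_k=p^N\,b'u_1\cdots u_k+D(e\,u_1\cdots u_k).$$
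The complex is torsion free, so $b'u_1\cdots u_k$ is a cocycle. Thus $[b]\,u^k$ is divisible by $p^N$.

By the K\"unneth formula and the five lemma, the map
$$\bigoplus_{l=0}^kH^{*-2l}(S;\tilde\alpha^*a^{(0)})\to H^*(Z;\pr^*\tilde\alpha^*a^{(0)}),\qquad(y_l)\mapsto\sum_l\pr^*(y_l)\,u^l,$$
is an isomorphism. Hence $\beta(\tilde\alpha^*a^{(0)})$ is divisible by $p^N$. Under (\ref{top}) this class is the nonzero integer $c^rH(\tilde\alpha;a)$. Since $N$ is arbitrary, we have a contradiction.
\end{proof}

\section{Moving Whitehead products}\label{moving}

\subsection{Extending rotations}

Let $Z$ be compact. Then movability of a map $Z\to X$ depends only on its homotopy class. It is preserved by precomposition, and by postcomposition with maps respecting the cohomology classes. The displacement of a rotation of such a map is bounded below for $t\ge0$ and bounded above for $t\le0$. All polyhedra below are compact, and we fix metrics on them.

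\begin{lemma}\label{cut}
Let $A\subset Y$ be a subpolyhedron, $h_t:A\to Y$ a rotation of the inclusion, and $\delta>0$. Then $h$ extends to a homotopy $G_t:Y\to Y$, $t\in\R$, with $G_0=\id$, such that:
\begin{enumerate}
\item[(a)] $G$ restricts to a rotation of an open neighbourhood $V$ of $A$, and the tracks of points of $V$ stay within $\delta$ of the image of $h$;
\item[(b)] in each direction of time, every track of $G$ is a path of diameter less than $\delta$, possibly followed by part of a track of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
A small closed neighbourhood $O$ of $A$ has a homotopy $\nu_s:O\to Y$, $s\in[0,1]$, from the inclusion to a retraction onto $A$, which is stationary on $A$ and has tracks of diameter less than $\delta$. Let $d(y)$ be the distance from $y$ to $A$. For $y\in O$ put
$$G'_t(y)=\nu_{|t|/d(y)}(y)\quad\mbox{if }|t|<d(y),\qquad G'_t(y)=h_{t\mp d(y)}(\nu_1(y))\quad\mbox{if }\pm t\ge d(y).$$
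Take $\chi:Y\to[0,1]$ supported in $\Int O$ and equal to 1 on a neighbourhood $V$ of $A$. Set $G_t(y)=G'_{\chi(y)t}(y)$ on $O$ and $G_t(y)=y$ elsewhere.
\end{proof}

\begin{lemma}\label{ext}
Let $A\subset Y\subset Z$ be polyhedra with $Y$ movable in $Z$. Then every rotation of $A$ in $Y$ extends to a rotation of $Y$ in $Z$.
\end{lemma}

\begin{proof}
Take $G$ and $V$ from Lemma \ref{cut}, and let $h'$ be a rotation of $Y$ in $Z$. Let $\mu:Y\to[0,1]$ vanish on $A$ and equal 1 outside $V$. Consider the homotopy
$$y\mapsto h'_{\mu(y)\theta(t)}(G_t(y)),$$
where $\theta$ is continuous and $\theta(t)$ has the sign of $t$. For $t\ge0$ its displacement on $V$ is at least $\Delta_G(y,t)-{\rm const}$. If $\theta$ grows fast enough, its displacement outside $V$ is at least $t$ for all $t\ge1$. The case $t\le0$ is symmetric.
\end{proof}

\subsection{Motion with two speeds}

For $n\ge3$ and an integer $w\ne0$, let
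$$T^n_w=(S^1\vee S^n)\cup e^{n+1},$$
where the last cell is attached along $\tau\iota-p^w\iota$ if $w>0$, and along $p^{-w}\tau\iota-\iota$ if $w<0$. Here $\tau$ is the class of the circle and $\iota$ is the class of the sphere. We use the cohomology class with $\xi(\tau)=1$.

The universal cover of $T^n_w$ consists of the line $\R$, a sphere at each integer, and an $(n+1)$-cell over each interval $[i,i+1]$. Its part over a bounded interval with integer ends is homotopy equivalent to $S^n$. The generator is the lowest sphere if $w>0$ and the highest if $w<0$.

Say that $p$ is {\it suitable for $n$} if $p$ is even and the self-map of $S^n$ of degree $p$ induces zero on $\pi_{2n}(S^n)$. Such integers exist. Indeed, the group $\pi_{2n}(S^n)$ is finite, and the infinite telescope of maps of degree $m$ has homotopy groups $\pi_*(S^n)\otimes\Z[1/m]$. So if $m$ is twice the order of the group, a power of $m$ is suitable. Positive multiples of suitable integers are suitable.

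\begin{theorem}\label{speeds}
Let $p$ be suitable for $n$, and let $a\ne b$ be positive integers. There is a map
$$g:T^{2n-1}_{a-b}\to Y=T^n_a\cup_{S^1}T^n_{-b}$$
which is the identity on $S^1$ and the Whitehead map $S^{2n-1}\to S^n\vee S^n$ on the sphere, and which has a rotation turning $S^1$ with unit speed.
\end{theorem}

\begin{proof}
Let $x_i$ and $y_i$ be the spheres of $\tilde T^n_a$ and $\tilde T^n_{-b}$ at the integer $i$. Their classes satisfy
\begin{equation}\label{rel}
x_{i+1}=p^ax_i,\qquad y_i=p^by_{i+1}.
\end{equation}
For integers $j$ and $c\ge0$, let $Y(j,c)$ be the smallest connected subcomplex of $\tilde Y$ containing the part of $\tilde T^n_a$ over $[bj-c,bj+c]$, the part of $\tilde T^n_{-b}$ over $[aj-c,aj+c]$, and the segment $[j-c,j+c]$. Then $Y(j,c)\simeq S^n\vee S^n$. The inclusion $Y(j,c)\subset Y(j,c+1)$ corresponds to the wedge of maps of degrees $p^a$ and $p^b$.

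Since $n\ge3$, Hilton's theorem \cite{Hi} gives
$$\pi_{2n}(S^n\vee S^n)=\pi_{2n}(S^n)\oplus\pi_{2n}(S^n)\oplus\pi_{2n}(S^{2n-1}).$$
The last summand is $\Z/2$, embedded by the Whitehead map, and our inclusion multiplies it by $p^{a+b}$. As $p$ is suitable, we conclude that
\begin{equation}\label{kill}
\pi_{2n}(Y(j,c))\to\pi_{2n}(Y(j,c+1))\quad\mbox{is zero.}
\end{equation}

Write $T=T^{2n-1}_{a-b}$. Let $S_0$ be the sphere of $\tilde T$ at $0$, and let $e_0$ be the $2n$-cell over $[0,1]$. We construct a $\tau$-equivariant map $\tilde T\times\R\to\tilde Y$ cell by cell. On $\R\times\R$ it is $(s,t)\mapsto s+t$. We map $S_0\times\{j\}$ into $Y(j,0)$ by a representative of $[x_{bj},y_{aj}]$ based at $j$, taking the Whitehead map itself for $j=0$.

Put $c=a+b$. By (\ref{rel}) and bilinearity, the following hold in $\pi_{2n-1}(Y(j,c))$:
$$[x_{b(j+1)},y_{a(j+1)}]=p^{ab}[x_{bj},y_{a(j+1)}]=[x_{bj},y_{aj}],$$
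$$[x_{bj+1},y_{aj+1}]=p^a[x_{bj},y_{aj+1}],\qquad[x_{bj},y_{aj}]=p^b[x_{bj},y_{aj+1}].$$
The first line lets us extend the map over $S_0\times[j,j+1]$ with values in $Y(j,c)$. The second line shows that the attaching map of $e_0\times\{j\}$ becomes null-homotopic in $Y(j,c)$, so we extend over this cell too, with values in the same complex.

The boundary of the $(2n+1)$-cell $e_0\times[j,j+1]$ is now mapped into $Y(j,2c)$. By (\ref{kill}) we can extend over this cell with values in $Y(j,2c+1)$. This completes the construction.

The complex $Y(j,2c+1)$ lies over $[j-2c-1,\infty)$ if $j\ge0$, and over $(-\infty,j+2c+1]$ if $j\le0$. Hence the induced homotopy $T\times\R\to Y$ is a rotation of its value $g$ at time zero.
\end{proof}

\noindent{\bf Example.} For $a=2$ and $b=1$ we recover (\ref{two}). The class $[x_0,y_0]$ has infinite order in $\pi_{2n-1}(\tilde Y)$ and can be moved to both ends. Yet $\tau$ acts on it by $p$, which is not a Dirichlet unit.

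\subsection{Polyhedra with small $\Cat$ and large $\scat$}\label{poly}

\begin{theorem}\label{polyhedron}
Let $\pi$ be a finitely presented group, $\xi:\pi\to\R$ a nonzero homomorphism and $k\ge1$. There is a connected polyhedron $X$ with $\pi_1(X)=\pi$ and $\scat(X,\xi)>k$, together with a map $\eta:X\to\CP^k$ and subpolyhedra $A\subset A'\subset X$, such that:
\begin{enumerate}
\item[(i)] $A'$ is movable in $X$, and $A$ has a rotation inside $A'$ along whose tracks $\eta$ is constant;
\item[(ii)] $X-A$ is the union of three open sets which are null-homotopic in $X$;
\item[(iii)] the circle bundle $\hat X\to X$ induced by $\eta$ from the Hopf bundle is trivial over $X-A$, and $\cat(\hat X)\le5$.
\end{enumerate}
In particular, $\Cat(X,\xi)\le3$.
\end{theorem}

\begin{proof}
The last assertion follows from (i), (ii) and Lemma \ref{cut}. After multiplying $\xi$ by a positive number, we may choose $\tau\in\pi$ with $\xi(\tau)=1$. Let $B$ be the 2-complex of a finite presentation of $\pi$ in which $\tau$ is a generator, and let $S^1\subset B$ be the corresponding circle.

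\smallskip
{\it A sequence of movable maps.} Put $n_i=2^{2k-i+1}+1$ for $0\le i\le2k$. Then $n_i=2n_{i+1}-1$ and $n_{2k}=3$. Choose $p$ suitable for all the $n_i$.

We define lists of nonzero integers. The initial list is $(1)$. To pass to the next list, replace each entry $w>0$ by the two entries $w+1,\,-1$, and each entry $w<0$ by the two entries $1,\,w-1$. Each replacement keeps the old partial sums and inserts a new one which is larger than the partial sum following it. Hence all partial sums of all the lists are at least 1.

Let $L_i$ be the union, along a common circle, of one complex $T^{n_i}_w$ for each entry $w$ of the $i$-th list. In the case $i=2k$ we also attach $B$ along this circle, so that $\pi_1(L_{2k})=\pi$. Theorem \ref{speeds} gives maps
\begin{equation}\label{tower}
L_0\to L_1\to\dots\to L_{2k}.
\end{equation}
They are movable, because the rotations of the individual pieces agree on the circle.

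A connected complex obtained from the empty set in $m$ steps, each attaching cells of arbitrary dimensions to the result of the preceding steps, has category at most $m$. Each $L_i$ is obtained in three steps: the vertex, then the circles and spheres, then the remaining cells. The maps (\ref{tower}) respect these filtrations.

\smallskip
{\it Definition of $X$.} Using simplicial mapping cylinders, replace (\ref{tower}) by a homotopy equivalent sequence of inclusions of polyhedra
$$K_0\subset K_1\subset\dots\subset K_{2k}.$$
By repeated use of Lemma \ref{ext}, there is a rotation $R_t:K_{2k-1}\to K_{2k}$ of the inclusion with $R_t(K_i)\subset K_{i+1}$ for all $i<2k$ and all $t$. Put $K_i=\emptyset$ for $i<0$. Inside $K_{2k}\times\CP^k$ define
$$X=\bigcup_{j=0}^kK_{2k-2j}\times\CP^j,\qquad A'=\bigcup_{j=0}^kK_{2k-2j-1}\times\CP^j,\qquad A=\bigcup_{j=0}^kK_{2k-2j-2}\times\CP^j.$$
Let $\eta$ be the second projection. By van Kampen's theorem, the first projection identifies $\pi_1(X)$ with $\pi$. The rotation $R_t\times\id$ takes $A$ into $A'$ and $A'$ into $X$. This proves (i).

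\smallskip
{\it Proof of (ii) and (iii).} Write $P_j=K_{2k-2j}$ and $e^{2j}=\CP^j-\CP^{j-1}$. Then $X-A$ is the disjoint union of the sets
$$U_j=(P_j-P_{j+1})\times e^{2j}=\{(y,z)\in X;\ y\notin P_{j+1},\ z\notin\CP^{j-1}\},$$
which are open in $X$. We have $U_j\subset P_j\times e^{2j}\subset X$ and $\cat(P_j)\le3$. In a path-connected space, a disjoint union of null-homotopic open sets is null-homotopic. This gives (ii). The circle bundle is trivial over $U_j$, since $\eta(U_j)$ lies in a cell.

The total space is $\hat X=\bigcup_jP_j\times S^{2j+1}$. For $j\ge1$ the $j$-th term meets the union of the preceding terms in $P_j\times S^{2j-1}$, and the inclusion $S^{2j-1}\subset S^{2j+1}$ is null-homotopic. So $\hat X$ is homotopy equivalent to the union of the spaces $L_{2k-2j}\times S^{2j+1}$, $0\le j\le k$, and the cylinders
$$L_{2k-2j}\times S^{2j-1}\times[0,1],\qquad 1\le j\le k.$$
One end of each cylinder is attached by $\id\times{\rm const}$. The other is attached by $g\times\id$, where $g$ is a composition of two of the maps (\ref{tower}).

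Build each sphere in two steps. The product of a cell of step $s\le3$ in $L_i$ and a cell of step $s'\le2$ in a sphere can be attached at step $s+s'-1$. The cylinder on such a product can be attached at step $s+s'$. Hence $\cat(\hat X)\le5$.

\smallskip
{\it The estimate of $\scat(X,\xi)$.} Let $K=L_{2k}$ and $r=2^{2k}$, and let $w_1,\dots,w_r$ be the last list. We construct an admissible sequence on $\tilde K$.

Consider the $j$-th piece $T=T^3_{w_j}$. The cellular cochain taking the value $p^{w_ji}$ on the sphere at $i$ is a cocycle of the pair $(\tilde T,\R)$, and $\tau^*$ multiplies it by $p^{w_j}$. It thus defines a cohomology class of $(T,S^1)$ with coefficients in a rational local system. Represent this class by an ordered simplicial cocycle on a simplicial pair homotopy equivalent to $(T,S^1)$, and lift it to the universal cover. Since there are finitely many orbits of simplices, the values of the lift within distance $C$ of the height $s$, multiplied by $p^{-w_js}$, have a common denominator independent of $s$.

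To turn it into an Alexander -- Spanier cocycle, assign to each point a vertex at which its barycentric coordinate is largest, and evaluate on these vertices. All points near a given point $x$ are assigned vertices of the smallest simplex containing $x$. So the result is well defined near the diagonal and vanishes near the line. Pull it back to $\tilde T$.

Since $\tau$ has infinite order, $\tilde T$ embeds in $\tilde K$ through the base point, and $\tilde T-\R$ is open in $\tilde K$. Extension by zero gives a cocycle $a_j$ on $\tilde K$ of weight $w_j$. It is supported in $\tilde T-\R$ and takes the value 1 on the sphere of $\tilde T$ at $0$. The supports of $a_1,\dots,a_r$ are disjoint and (\ref{sums}) holds, so this sequence is admissible.

The composition $\alpha:S^{2r+1}\subset L_0\to K$ is an iterated Whitehead product of the $r$ three-dimensional spheres, each occurring once and in the order of the list. By Lemma \ref{hopf} and induction, its based lift has $H(\tilde\alpha;a)=\pm1$. Since
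$$K_0\times\CP^k\subset X\subset K_{2k}\times\CP^k,$$
the map $\alpha\times\id$ factors through $X$ up to homotopy. Theorem \ref{bound} gives $\scat(X,\xi)>k$.
\end{proof}

\section{Closed manifolds with bounded $\Cat(M,\xi)$}\label{manifolds}

The boundary of a thickening of $X$ contains a second part, Poincar\'e dual to $X$, which has to be moved as well. We move it upwards by dualizing the downward motion of $A$. This is the purpose of the set $A'$ and of condition (iii).

\begin{theorem}\label{closed}
Let $(X,\xi)$ satisfy conditions (i) -- (iii) of Theorem \ref{polyhedron}. Then $X$ is a retract of a closed connected smooth manifold $M$ such that the retraction is an isomorphism on $\pi_1$ and $\Cat(M,\xi)\le9$.
\end{theorem}

\begin{proof}
{\it The manifold.} Embed $X$ as a subpolyhedron of $\R^q$, $q\ge3$. Let $W$ be a smooth regular neighbourhood \cite{Hir}. It is the mapping cylinder of a map $\partial W\to X$; denote its projection by $\rho:W\to X$. Choose a smooth function $\varphi\ge0$ on $W$ which vanishes exactly on $\partial W$ and has nonzero differential there. Put
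$$M=\{(w,u)\in W\times\R^{q+1};\ |u|^2=\varphi(w)\}.$$
This is a closed connected smooth manifold. Topologically it is $W\times S^q$ with the sphere over each point of $\partial W$ collapsed to a point.

We write its points as $[w,v]$, where $v\in S^q=\R^q\cup\{\infty\}$, and identify $W$ with the subset $v=\infty$. Thus
$$M-W=\Int W\times\R^q.$$
The retraction $P[w,v]=w$ is an isomorphism on $\pi_1$, since up to homotopy $M$ is obtained from $W\times S^q$ by attaching cells of dimension greater than $q$. We pull back a form $\omega$ from $X$ to $W$ and $M$ by $\rho$ and $\rho P$.

\smallskip
{\it Choice of constants.} Measure distances in $\CP^k$ by the angle between complex lines. Choose $\delta>0$ so small that two conditions hold. First, points of $X$ at distance less than $\delta$ have $\eta$-images at angle less than $1/2$. Second, the closed $2\delta$-neighbourhood $V'$ of $A'$ in $X$ is movable. The compact set $W'=\rho^{-1}(V')$ then has a rotation $h_t:W'\to W$.

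Apply Lemma \ref{cut} to the rotation of $A$ in (i). We obtain a homotopy $G_t:X\to X$ and an open set $V\supset A$. The tracks of points of $V$ stay within $\delta$ of $A'$. For all $x\in X$ and all $t$, the angle between $\eta(x)$ and $\eta(G_tx)$ is less than $1/2$.

Finally, choose $\epsilon>0$ such that $x\in X$ and $|w-x|\le2\epsilon$ imply $w\in\Int W$ and $|\rho(w)-x|<\delta$.

\smallskip
{\it The cover.} Consider the compact sets
\begin{eqnarray*}
Z_1&=&\{[w,v];\ \rho(w)\notin V\},\\
Z_2&=&\{[w,v];\ {\rm dist}(w,X)\le2\epsilon,\ v\in W,\ \rho(v)\notin V,\ \angle(\eta\rho(w),\eta\rho(v))\le1\}.
\end{eqnarray*}
We claim that they can be covered by four and five open sets, respectively, which are null-homotopic in $M$.

By (ii), an open neighbourhood $O_1$ of $Z_1$ is the union of three open sets on which $P$ is null-homotopic. Also $M$ is the union of two open sets on each of which $P$ is a homotopy equivalence to $W$. These are collar neighbourhoods of the halves $\pm u_{q+1}\ge0$. The six pairwise intersections are null-homotopic in $M$.

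We reduce six to four as in the usual proof of the product inequality. Take partitions of unity $(\phi_i)$ and $(\psi_j)$ on $O_1$ subordinate to the two covers. For nonempty index sets $I$ and $J$, let $O_{I,J}$ be the open set where the products $\phi_i\psi_j$ with $(i,j)\in I\times J$ are positive and exceed all the other products. These sets cover $O_1$, and each lies in one of the six intersections. Those with the same value of $|I|+|J|\in\{2,3,4,5\}$ are disjoint. Their unions give the four required sets.

For a point of $Z_2$, the lines $\eta\rho(w)$ and $\eta\rho(v)$ are not orthogonal, so orthogonal projection identifies them. Since $\rho(v)\in X-A$, condition (iii) shows that the pull-back of $\hat X$ by $\rho P$ is trivial over $Z_2$. It is then trivial over an open neighbourhood $O_2\subset\Int W\times\R^q$ of $Z_2$. The inclusion $O_2\to M$ is homotopic to $\rho P|_{O_2}$, and this map factors through $\hat X$. As $\cat(\hat X)\le5$, the claim follows.

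It remains to prove that the open set $F=M-(Z_1\cup Z_2)$ is movable.

\smallskip
{\it A family of collapse maps.} Let $W_0\subset\Int W$ be the inner half of the mapping cylinder $W$. Let $c:W\to W$ stretch $W_0$ homeomorphically onto $W$ and send $W-W_0$ to $\partial W$, moving points along the lines of the cylinder. Thus $\rho c=\rho$. Let $\kappa:\R^q\to S^q$ map the open $\epsilon$-ball homeomorphically onto $\R^q$ and its complement to $\infty$.

For $t\in\R$ put
$$E_t=\{(w,v)\in W\times W;\ |w-G_t\rho(v)|\le2\epsilon\}.$$
For $(w,v)\in E_t$ define a path $\gamma:[0,1]\to W$, continuous in $(t,w,v)$, as follows:
\begin{itemize}
\item on $[0,1/4]$ it runs along the segment from $w$ to $G_t\rho(v)$;
\item on $[1/4,1/2]$ it returns along the track of $G$ to $\rho(v)$;
\item on $[1/2,1]$ it runs along the line of the cylinder from $\rho(v)$ to $c(v)$.
\end{itemize}

Choose $\lambda_1:W\to[0,1]$ equal to 1 on $W_0$ and to 0 on $\partial W$. Choose $\lambda_2:[0,2\epsilon]\to[0,1]$ equal to 1 on $[0,\epsilon]$ and to 0 at $2\epsilon$. On $E_t$ put
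$$\lambda_t=\lambda_1(v)\,\lambda_2(|w-G_t\rho(v)|),\qquad b_t=\gamma(\lambda_t).$$
On the rest of $W\times S^q$ put $\lambda_t=0$ and $b_t=w$. These functions are continuous in $(t,w,v)$. Finally, put $\sigma_t=\kappa(w-G_t\rho(v))$ if $v\in W_0$, and $\sigma_t=\infty$ otherwise. Define
$$\Phi_t:M\to M,\qquad\Phi_t[w,v]=[b_t,\sigma_t].$$
For $w\in\partial W$ the value is $[w,\infty]$, so $\Phi_t$ is well defined. The function $\sigma_t$ can be discontinuous only where $v\in\partial W_0$ and $|w-G_t\rho(v)|<\epsilon$. At such points $\lambda_t=1$ and $b_t=c(v)\in\partial W$, so the sphere over $b_t$ is collapsed. Hence $\Phi$ is continuous.

The map $\Phi_0$ is a homotopy equivalence. Indeed, it is the identity on $W$, and hence on $\pi_1(M)$. It maps the open set
$$U=\{(w,v);\ v\in\Int W_0,\ |w-\rho(v)|<\epsilon\}$$
homeomorphically onto $M-W$, and it maps $M-U$ into $W$. So, with any local coefficients, its action on $H^*(M,W)=H^*_c(M-W)$ is the composition
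$$H^*_c(M-W)\cong H^*_c(U)\to H^*_c(M-W).$$
The second arrow is Poincar\'e dual to the map in homology induced by the inclusion $U\subset\Int W\times\R^q$, which is a homotopy equivalence. By the five lemma $\Phi_0$ is an isomorphism on cohomology with all local coefficients, and Whitehead's theorem applies.

It now suffices to find a rotation of $\Phi_0|_F$. If $\Phi'$ is a homotopy inverse of $\Phi_0$, we compose that rotation with $\Phi'$ and insert a homotopy $\id_M\simeq\Phi'\Phi_0$ at the start of both directions of time. The result is a rotation of the inclusion of $F$.

\smallskip
{\it The rotation.} Let $[w,v]\in F$. Then $\rho(w)\in V$. If moreover $(w,v)\in E_t$, then ${\rm dist}(w,X)\le2\epsilon$ and the angle between $\eta\rho(w)$ and $\eta\rho(v)$ is less than 1. Since $[w,v]\notin Z_2$, we obtain
\begin{equation}\label{inV}
\rho(v)\in V\quad\mbox{whenever }[w,v]\in F\mbox{ and }(w,v)\in E_t.
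\end{equation}
By the choice of $\delta$ and $\epsilon$, the whole path $\gamma$ then lies in $W'$. Thus $b_t\in W'$ at all points of $F$ and for all $t$.

Let $\theta:\R\to\R$ be continuous, with $\theta(t)$ of the sign of $t$. Define
$$\Psi_t:F\to M,\qquad\Psi_t[w,v]=[\,h_{\mu\theta(t)}(b_{-t}),\ \sigma_{-t}\,],\qquad\mu=\min(1,\,2-2\lambda_{-t}).$$
This homotopy is continuous, because $\mu=0$ at the discontinuities of $\sigma_{-t}$. Also $\Psi_0=\Phi_0|_F$.

The point $w$ is joined to $P\Psi_t[w,v]$ by a path depending continuously on $t$. This path is $\gamma|_{[0,\lambda_{-t}]}$, taken to be constant outside $E_{-t}$, followed by a track of $h$. Let $I_t$ be the integral of $\omega$ along it. Then the displacement of $\Psi$ is $I_t-I_0$, and $I_0$ is bounded on $F$.

Let $t\ge1$. If $\lambda_{-t}\ge1/2$, the path contains the entire reversed track of $G$. Its other parts have integrals bounded below, so
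$$I_t\ge-\Delta_G(\rho(v),-t)-{\rm const}.$$
By (\ref{inV}) the right side tends uniformly to $+\infty$. If $\lambda_{-t}\le1/2$, then $\mu=1$. The integral along any part of $\gamma$ is bounded in absolute value by a locally bounded function of $t$. So $I_t\ge t$ at all these points, provided $\theta$ grows fast enough. The same argument with reversed signs applies for $t\le-1$. Hence $\Psi$ is a rotation, and $\Cat(M,\xi)\le4+5$.
\end{proof}

\section{Equilibrium states and homoclinic cycles}\label{final}

In this section a flow on a compact connected smooth manifold is given by a smooth vector field $v$ which points inwards along the boundary, if there is any. We write $x\cdot t$ for the flow.

\begin{theorem}\label{flow}
Let $\omega$ be a smooth closed 1-form on such a manifold $M$, and suppose that $\scat(M,[\omega])>k$. Then there is a number $N$ with the following property. Every field $v$ with at most $k$ zeros for which $\omega$ is a Lyapunov 1-form has a homoclinic cycle along which the integral of $\omega$ is at most $kN$.
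\end{theorem}

\begin{proof}
Choose $N$ for which no cover as in Definition \ref{scat} exists with $C=0$. Let $z_1,\dots,z_n$ be the zeros of $v$, where $n\le k$. Draw an arrow $i\to j$ if there is a nonconstant trajectory from $z_i$ to $z_j$ with integral at most $N$. If the resulting graph has a directed cycle, then a shortest one gives the required homoclinic cycle.

Suppose that it has none. Number the zeros so that $i\to j$ implies $i>j$. We shall construct a cover contradicting the choice of $N$.

Let $E(x)\in[0,\infty]$ be the integral of $\omega$ along the forward trajectory of $x$. This function is lower semicontinuous, so the set
$$F=\{x;\ E(x)>N\}$$
is open. For $x\in F$ and $s\in[0,N]$, let $h_s(x)$ be the point of the trajectory at which the integral reaches $s$. Since $\omega(v)>0$ along the trajectory, $h$ is continuous. It satisfies $\Delta_h(x,s)=s$.

A half-trajectory with finite integral accumulates only at zeros. Its limit set is connected, so it converges to one zero. Hence the compact set $M-F$ is the disjoint union of the sets
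$$S_i=\{x;\ E(x)\le N,\ x\cdot t\to z_i\mbox{ as }t\to+\infty\}.$$
We use the following property of these sets.

\smallskip
($*$) {\it Suppose that points $y_m\in S_i$ converge to $z_l$, and that their forward trajectories all leave some fixed neighbourhood of $z_l$. Then $l>i$.}
\smallskip

To prove it, choose disjoint closed balls $B_j$ around the zeros, with $B_l$ inside the given neighbourhood. Let $c>0$ be the minimum of the integral of $\omega$ over trajectories of duration 1 starting on $\bigcup_j\partial B_j$.

Let $y'_m$ be the first point at which the trajectory of $y_m$ meets $\partial B_l$. Passing to a subsequence, assume that $y'_m\to y'$. The times of travel tend to infinity, so the backward trajectory of $y'$ stays in $B_l$. As $\omega$ is exact on $B_l$, this half-trajectory converges to $z_l$. By semicontinuity, every finite segment of the trajectory of $y'$ has integral at most $N$. Thus its forward half converges to a zero $z_{l'}$, and there is an arrow $l\to l'$.

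If $l'=i$, we are done. Otherwise, after passing to a further subsequence, choose $t_m\ge1$ with $y'_m\cdot t_m\to z_{l'}$. These points lie in $S_i$, their trajectories leave $B_{l'}$, and
$$E(y'_m\cdot t_m)\le E(y_m)-c.$$
We can therefore repeat the argument, at most $N/c$ times. It ends with a chain of arrows from $l$ to $i$, which proves ($*$).

It follows that $S_j\cup\dots\cup S_n$ is closed for each $j$. Indeed, let $x_m\in S_i$ converge to $x\in S_l$ with $l\ne i$. Along a subsequence there are times $t_m\ge0$ with $x_m\cdot t_m\to z_l$, and ($*$) gives $l>i$.

Next, let $Q\subset S_j$ be compact, and let $B$ be an open ball around $z_j$. We claim that $Q\cdot T\subset B$ for some $T>0$. Otherwise there are $x_m\in Q$ with $x_m\cdot m\notin B$. Along a subsequence, $x_m$ converges to a point of $S_j$, and there are times $0\le t_m<m$ with $x_m\cdot t_m\to z_j$. Then ($*$) gives $j>j$, which is absurd. So $Q$ lies in the open set $\{x;\ x\cdot T\in B\}$, and this set is null-homotopic in $M$.

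Now choose $F_n,F_{n-1},\dots,F_1$ in turn. If $F_{j+1},\dots,F_n$ cover $S_{j+1}\cup\dots\cup S_n$, then
$$(S_j\cup\dots\cup S_n)-(F_{j+1}\cup\dots\cup F_n)$$
is a compact subset of $S_j$. Let $F_j$ be an open neighbourhood of it which is null-homotopic in $M$. The cover $F,F_1,\dots,F_n$ contradicts the choice of $N$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\pi$ be a finitely presented group, $\xi:\pi\to\R$ a nonzero homomorphism and $k\ge1$. There is a closed connected smooth manifold $M$ with $\pi_1(M)=\pi$ such that:
\begin{enumerate}
\item[(a)] $\Cat(M,\xi)\le9$;
\item[(b)] every smooth vector field on $M$ with at most $k$ zeros and a Lyapunov 1-form in the class $\xi$ has a homoclinic cycle. In particular, one of its zeros is not isolated in the chain recurrent set.
\end{enumerate}
Assertion (b) also holds on every compact smooth manifold homotopy equivalent to $M$, for fields pointing inwards along the boundary.
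\end{theorem}

\begin{proof}
Take $X$ from Theorem \ref{polyhedron} and $M$ from Theorem \ref{closed}. Then (a) holds. Since $X$ is a retract of $M$, Lemma \ref{dom} gives
$$\scat(M,\xi)\ge\scat(X,\xi)>k.$$
The same is true for every manifold homotopy equivalent to $M$. Theorem \ref{flow} now gives the remaining assertions.
\end{proof}

Together with (\ref{chain}), this gives the following statement about Sch\"utz's invariant.

\begin{theorem}
Fix a finitely presented group $\pi$ and a nonzero homomorphism $\xi:\pi\to\R$. On the class of closed smooth manifolds with fundamental group $\pi$, the number $F(M,\xi)$ is not bounded above by any function of $\cat(M,\pm\xi)$, $\cat^1(M,\pm\xi)$ and $\Cat(M,\xi)$.
\end{theorem}

\begin{remark}{\rm
We have not tried to minimize the constant 9, and the dimension of our examples grows exponentially with $k$. We also do not claim that $\scat(M,\xi)$ determines $F(M,\xi)$. Theorem \ref{flow} shows only that it is a lower bound.}
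\end{remark}

\end{document}
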